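# Global and strict phase separation for stochastic Stefan problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keller-Ressel and Müller proved that the two phases of a stochastic Stefan-type problem keep their signs up to a possible explosion time. Explosion had been excluded only for bounded interface laws, which leaves out the classical Stefan condition. We prove that phase-separated solutions of the Dirichlet problem do not explode for a large class of unbounded laws, including every monotone Lipschitz law. For linear and power laws our condition is necessary and sufficient. For both Dirichlet and Robin conditions, and with less smoothness than before, we also show that the known sufficient conditions for separation are necessary and that separation is strict.

## 1. Introduction

### 1.1 The problem

Consider
$$dv=[\eta_\pm v_{xx}+\mu_\pm(x-x_*,v,v_x)]\,dt+\sigma_\pm(x-x_*,v)\,d\xi_t(x),\qquad \pm(x-x_*(t))>0.$$
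Here $\xi_t(x)=\sum_k\zeta_k(x)\beta_k(t)$, the $\beta_k$ are independent Brownian motions, and $\zeta=(\zeta_k):\mathbb R\to\ell^2$.

As in [KM20], we work in the frame of the interface. We change the sign of the left phase and put $u_1(t,x)=v(t,x_*+x)$ and $u_2(t,x)=-v(t,x_*-x)$ for $x>0$. Phase separation then means $u_1,u_2\ge0$. After renaming the coefficients, and with $s_1=1$, $s_2=-1$, $\eta_i>0$, the system is
$$
\begin{gathered}
du_i=(\eta_iu_i''+f_i)\,dt+\sum_kg_{i,k}\,d\beta_k,\qquad \dot x_*=V:=\varrho(a_1,a_2),\\
f_i=s_iVu_i'+\mu_i(x,u_i,u_i'),\qquad g_i=\sigma_i(x,u_i)\,\zeta(x_*+s_ix).
\end{gathered}\tag{1.1}
$$
There are two kinds of boundary condition.

* **(D)** $u_i(t,0)=0$, and $a_i=u_i'(t,0)$.
* **(R)** $u_i'(t,0)=\kappa_iu_i(t,0)$ with $0\le\kappa_i<\infty$, and $a_i=u_i(t,0)$.

The classical Stefan condition is (D) with $\varrho(a,b)=\rho(b-a)$, $\rho>0$.

We assume throughout:

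* **(H1)** $\varrho$ is locally Lipschitz, $\zeta\in C^1_b(\mathbb R;\ell^2)$, and $\zeta'$ is Lipschitz.
* **(H2)** $\sigma_i\in C^1$, and $\sigma_i,\partial_x\sigma_i,\partial_y\sigma_i$ are locally Lipschitz in $y$, uniformly in $x$. Also $\sigma_i(\cdot,0)\in H^1$, and $\sigma_i(0,0)=0$ in case (D).
* **(H3)** $\mu_i$ is Borel, $\mu_i(\cdot,0,0)\in L^2$, and $\mu_i$ is locally Lipschitz in $(y,z)$, uniformly in $x$. In case (R) we also require $0\le\psi\in L^2$ and constants $K_R$ with
$$|\mu_i(x,y,z)|\le K_R\,(\psi(x)+|y|+|z|)\qquad\text{for }|y|\le R.\tag{1.2}$$

Function spaces are over $\mathbb R_+$, and $\|\cdot\|$ is the $L^2$ norm. Let $A_i=\eta_i\partial_x^2$ with the chosen boundary condition, and let $\mathcal H_i^r=D((1-A_i)^{r/2})$. The state space for $X=(u_1,u_2,x_*)$ is $\mathcal X=\mathcal H_1^r\times\mathcal H_2^r\times\mathbb R$. In case (D) we take $r=7/4$, so $\mathcal H_i^r=H^{7/4}\cap H_0^1$. In case (R) we take $r=1$, so $\mathcal H_i^r=H^1$.

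A *solution* is an adapted continuous $\mathcal X$-valued process on $[0,\tau)$, with $\tau>0$ predictable, such that $u_i\in L^2_{\rm loc}([0,\tau);\mathcal H_i^2)$ and (1.1) holds in $L^2$. Initial data are deterministic. In case (D), $\tau$ denotes the lifetime of the maximal solution given by Proposition 2.2. In case (R) our statements apply to any solution; see [Mü] for existence.

The inward-pointing condition is
$$\mu_i(x,0,0)\ge0\quad\text{and}\quad\sigma_i(x,0)=0\qquad\text{for a.e. }x>0,\ i=1,2.\tag{P}$$

### 1.2 Previous results

The main theorem of Keller-Ressel and Müller [KM20, Theorem 1.2] states that (P) and $u_i(0)\ge0$ imply $u_i\ge0$ **on $[0,\tau)$**. Its proof uses Wong–Zakai approximation. It needs four derivatives of $\sigma_i$ and $\zeta$ in case (D), and three in case (R). Those hypotheses imply (H1)–(H3).

Local strong solutions come from [KM16] and [Mü], following the one-phase work of Kim, Zheng and Sowers [KZS]. To my knowledge, the best non-explosion result in case (D) is [KM16, Theorem 2.14]. It requires **bounded $\varrho$**, globally Lipschitz drift and affine $\sigma_i$. Hambly and Kalsi [HK] later studied reflected equations, again obtaining global existence for bounded interface laws.

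Enthalpy and obstacle formulations give global weak solutions of certain stochastic Stefan problems [BD, Ba], but not a $C^1$ interface. Explosion in the supercooled problem is classical without noise [Sh, FP]. Ledger and Søjmark [LS] treat it with transport noise.

For equations on fixed domains, positivity and cone invariance are studied in [Kr, MS, Ta]. Strict positivity and Hopf lemmas are studied in [Wa, KY].

### 1.3 New results

**Theorem A (exact and strict separation).** *Assume (D) or (R).*

1. *If (P) holds and $u_i(0)\ge0$, then almost surely $u_i\ge0$ on $[0,\tau)$.*
2. *If moreover $u_i(0)\not\equiv0$, then almost surely $u_i(t,x)>0$ and $a_i(t)>0$ for all $0<t<\tau$ and $x>0$.*
3. *Conversely, let $\zeta\not\equiv0$. If for every $x_0$ a solution starting at $(0,0,x_0)$ satisfies $u_1,u_2\ge0$ almost surely, then (P) holds.*

Our main result removes the explosion time. Call $h\in C^1((0,\infty);(0,\infty))$ a *regular curve* if $rh'(r)/h(r)$ lies between two positive constants, and put $h(0)=0$. Inverses and compositions of regular curves are regular.

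For $c_1,c_2>0$, say that $\varrho$ satisfies $S(c_1,c_2)$ if there are a regular curve $h$ and a constant $C_0\ge0$ such that, for all $a,b\ge0$,
$$
\varrho(a,b)\le c_1a+C_0\ \text{ if }b\le h(a),\qquad
\varrho(a,b)\ge-c_2b-C_0\ \text{ if }b\ge h(a).\tag{1.3}
$$
Call $\varrho$ *dissipative* if it satisfies $S(c,c)$ for every $c>0$, where $h$ and $C_0$ may depend on $c$. This places no restriction on the growth of $|\varrho|$.

**Theorem B (no explosion).** *Assume (D), (P), and (1.2) with $\psi\in L^2\cap L^\infty$. Let $u_1(0),u_2(0)\ge0$.*

1. *If $\varrho$ satisfies $S(c_1,c_2)$, then almost surely on $\{\tau<\infty\}$,*
$$\sup_{t<\tau}\|u_i(t)\|_\infty\ge\eta_i/c_i\qquad\text{for some }i.$$
2. *Suppose $\varrho$ is dissipative and that, for some $K$ and some continuous functions $\chi_i$,*
$$\mu_i(x,y,z)\le K(\psi(x)+y+|z|)+\chi_i(y)z,\qquad|\sigma_i(x,y)|\le Ky\qquad(y\ge0).\tag{1.4}$$
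*Then $\tau=\infty$ almost surely.*

The constant $\eta_i/c_i$ is optimal (Remark 5.1). The drift conditions allow logistic, Allen–Cahn and Burgers terms.

**Proposition 1.1.** *The following laws on $[0,\infty)^2$ are dissipative:*

1. *every $\varrho$ with $|\varrho(a,b)|=o(a+b)$ at infinity;*
2. *every $\varrho(a,b)=f(b-h(a))$ with $h$ regular and $rf(r)\ge0$ for all $r$;*
3. *every Lipschitz $\varrho$ that is nonincreasing in $a$ and nondecreasing in $b$;*
4. *every law*
$$\varrho(a,b)=\rho_2b^{\gamma_2}-\rho_1a^{\gamma_1}+O(1),\qquad\gamma_i>0,\tag{1.5}$$
*such that, for each $i$, either $\rho_i\ge0$ or $\gamma_i<1$.*

In particular, under the coefficient assumptions of Theorem B(2), the stochastic Stefan problem with the classical interface law and phase-separated data has a global strong solution with a $C^1$ interface. If both phases are present initially, the interface is the only zero of $v(t,\cdot)$ for every $t>0$.

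For the converse we assume
$$|\mu_i(x,y,z)|+|\sigma_i(x,y)|\le K|y|,\tag{1.6}$$
which implies (P), (1.2) and (1.4).

**Theorem C (explosion and classification).** *Assume (D) and (1.6).*

1. *Suppose $\varrho(a,0)\ge ca-C_0$ for all $a\ge0$, where $c>0$. Let $0\le\varphi\in\mathcal H_1^{7/4}$ with $\varphi\not\equiv0$, and start from $(\lambda\varphi,0,x_0)$. Then, for every $T>0$, $\mathbb P(\tau\le T)\to1$ as $\lambda\to\infty$.*
2. *For a law of the form (1.5), all solutions with nonnegative data are almost surely global if and only if, for each $i$, either $\rho_i\ge0$ or $\gamma_i<1$.*

Section 6 shows that, under the smoothness assumptions of [KM20], our $\tau$ equals the $H^2$ explosion time used there. It follows that their Wong–Zakai approximations converge in probability without stopping.

We do not address non-explosion in case (R). For general $\varrho$, a gap remains between Theorems B and C.

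**Method.** The obstacle in Theorem B is the boundary term that $Vu_i'$ produces in gradient estimates. We choose a convex gradient functional for each phase, matched along the curve $h$, so that the two boundary terms largely cancel. This step uses $a_1,a_2\ge0$, that is, phase separation. A Cole–Hopf substitution then absorbs the remainder, at a rate independent of $h$.

Such substitutions are classical in boundary gradient estimates [LSU]. The iteration that follows is a form of stochastic Moser iteration; compare [DG] and the tail estimates in [HWW]. The negative-part estimate and the barrier used for Theorem A are also classical techniques.

## 2. Preliminaries

The letter $M$ denotes a continuous local martingale starting at zero, which may change from line to line. For a stopping time $\varsigma\le\tau$, identities on $[0,\varsigma)$ are understood after stopping along a sequence announcing $\tau$. We often use
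$$\|w\|_\infty^2\le2\|w\|\,\|w'\|,\qquad w\in H^1.\tag{2.1}$$

Let $A$ be one of the operators above. Then $\mathcal H^1$ is $H^1_0$ in case (D) and $H^1$ in case (R). Moreover $\mathcal H^{7/4}\subset H^{7/4}\subset C_b^1$, and elements of $\mathcal H^{7/4}$ satisfy the boundary condition.

**Lemma 2.1.** *Let $u_0\in\mathcal H^1$. Let $f,g$ be progressively measurable, with almost surely bounded paths on $[0,T]$ in $L^2$ and $\ell^2(\mathcal H^1)$ respectively. Then $du=(Au+f)\,dt+\sum g_k\,d\beta_k$, $u(0)=u_0$, has a unique solution in $C([0,T];\mathcal H^1)\cap L^2(0,T;\mathcal H^2)$. The process $u(t)-e^{tA}u_0$ is continuous in $\mathcal H^{7/4}$, and for $t\le T$,*
$$\mathbb E\sup_{s\le t}\|u(s)-e^{sA}u_0\|_{\mathcal H^{7/4}}^{16}\le C_T\,\mathbb E\int_0^t\big(\|f\|^{16}+\|g\|_{H^1}^{16}\big)\,ds.\tag{2.2}$$

*Proof.* The first assertion is the standard variational theory for the triple $\mathcal H^2\subset\mathcal H^1\subset L^2$. The solution is given by the mild formula. For $t\le T$, the norms of $e^{tA}$ from $L^2$ and from $\mathcal H^1$ into $\mathcal H^{7/4}$ are $O(t^{-7/8})$ and $O(t^{-3/8})$. Hölder's inequality bounds the deterministic convolution. The factorization method [DZ], with an exponent in $(1/16,1/8)$, bounds the stochastic convolution. Both give continuous paths when the right side of (2.2) is finite, and stopping removes this restriction. ∎

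**Proposition 2.2.** *In case (D), every initial value in $\mathcal X$ has a unique maximal solution. Almost surely on $\{\tau<\infty\}$,*
$$\sup_{t<\tau}\max_i\|u_i(t)\|_{C_b^1}=\infty.\tag{2.3}$$

*Proof.* We have
$$g_i'=(\partial_x\sigma_i+\partial_y\sigma_i\,u_i')\,\zeta+s_i\sigma_i\zeta'.\tag{2.4}$$
By (H1)–(H3) and $\mathcal H_i^{7/4}\subset C_b^1$, the maps $X\mapsto V,f_i,g_i$ are Lipschitz on bounded subsets of $\mathcal X$, with values in $\mathbb R$, $L^2$ and $\ell^2(H_0^1)$.

Compose these maps with the radial retraction onto the ball of radius $n$. By (2.2), Picard iteration gives a unique global solution of the truncated equation. These solutions agree up to their exit times $\tau_n$ from the balls. They define the maximal solution, with $\tau=\lim\tau_n$, and its $\mathcal X$ norm is unbounded on $[0,\tau)$ if $\tau<\infty$.

Let $\varsigma$ be the first time that $\max_i\|u_i\|_{C_b^1}\ge R$. Before $\varsigma$,
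$$|V|\le C_R,\qquad\|f_i\|+\|g_i\|_{H^1}\le C_R(1+\|u_i\|_{H^1}).$$
So (2.2) and Gronwall's lemma bound $\mathbb E\sup_{t\le T\wedge\varsigma\wedge\tau_n}\|X\|_{\mathcal X}^{16}$ uniformly in $n$. As $R$ and $T$ are arbitrary, (2.3) follows. ∎

In case (R), (1.2) and Lemma 2.1 show that $u_i$ is continuous in $\mathcal H_i^{7/4}$ on $(0,\tau)$.

**Lemma 2.3 (Itô formulas).** *Let $u$ have paths in $C_tH^1\cap L^2_{t,\rm loc}H^2$. Suppose $du=\mathfrak f\,dt+\sum g_k\,d\beta_k$, where $\|\mathfrak f\|$ and $\|g\|_{H^1}$ are locally square integrable. For a.e. $x$, this equation holds for the real process $u(\cdot,x)$. If $F\in C^2(\mathbb R)$ and $F(0)=F'(0)=0$, then*
$$d\int F(u)\,dx=\int\Big(F'(u)\mathfrak f+\tfrac12F''(u)|g|^2\Big)dx\,dt+dM.\tag{2.5}$$
*If also $u$ and $g$ vanish at $x=0$ and $u$ has continuous paths in $C_b^1$, then*
$$d\int F(u')\,dx=\int F''(u')\Big(-u''\mathfrak f+\tfrac12|g'|^2\Big)dx\,dt+dM.\tag{2.6}$$

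*Proof.* The pointwise statement follows from Fubini's theorem and the continuity of point evaluations on $H^1$.

By stopping, we may assume that the relevant norms are bounded, and then that $F''$ is bounded and uniformly continuous. Extend $u,\mathfrak f,g$ to $\mathbb R$, evenly for (2.5) and oddly for (2.6). In the second case the boundary conditions give $u\in H^2(\mathbb R)$ and $g\in H^1(\mathbb R;\ell^2)$ for a.e. $t$.

Mollify in space. Both $u_\delta$ and $u_\delta'$ are Itô processes in $H^1(\mathbb R)$. On that space $z\mapsto\int F(z)$ is $C^2$, with derivatives uniformly continuous on bounded sets, so the Hilbert space Itô formula applies. For (2.6), use
$$\int_{\mathbb R}F'(u_\delta')\,\mathfrak f_\delta'=-\int_{\mathbb R}F''(u_\delta')\,u_\delta''\,\mathfrak f_\delta.$$
Since $F''$ is bounded, all terms converge as $\delta\to0$, by the $L^2$ convergence of mollifications and dominated convergence. All limiting integrands are even, so we may restrict to $\mathbb R_+$. ∎

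**Lemma 2.4.** *Let $Y\ge0$ be continuous and adapted on $[0,\varsigma)$, with $Y(0)$ deterministic.*

1. *If $Y\le Q+M$ with $Q$ continuous, adapted and nondecreasing, then $\mathbb P(\sup Y>y,\ \sup Q\le\alpha)\le\alpha/y$ for $\alpha\ge0$ and $y>0$.*
2. *If $\varsigma$ is bounded, $D\ge0$ and $dY+D\,dt\le C(1+Y)\,dt+dM$, then $\sup Y+\int_0^\varsigma D\,dt<\infty$ almost surely.*
3. *If $dY\le CY\,dt+dM$ and $Y(0)=0$, then $Y=0$.*

*Proof.* Stop $\alpha+M$ when $Q$ first exceeds $\alpha$. This gives a nonnegative local martingale that dominates $Y$ on $\{\sup Q\le\alpha\}$. The supermartingale maximal inequality proves (1). For (2), apply (1) to $e^{-Ct}(1+Y)+\int_0^te^{-Cs}D\,ds$. For (3), apply it to $e^{-Ct}Y$. ∎

**Lemma 2.5 (Moser iteration).** *Let $\varsigma\le\tau\wedge T$, and let $z_1,z_2\ge0$ be adapted and continuous in $L^2\cap L^\infty$ on $[0,\varsigma)$. Put*
$$I_p=\sum_i\int z_i^p\,dx,\qquad D_p=\sum_i\|(z_i^{p/2})'\|^2.$$
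*Suppose there are $K\ge1$ and $n_0\ge2$ such that, for every $p=2^n$ with $n\ge n_0$, some Itô process $E_p$ with deterministic initial value satisfies $K^{-1}I_p\le E_p\le KI_p$, $E_p(0)\le K^p$, and*
$$dE_p+K^{-1}D_p\,dt\le(Kp^2I_p+K^p)\,dt+dM.\tag{2.7}$$
*Then $\sup_{t<\varsigma}\|z_i(t)\|_\infty<\infty$ almost surely.*

*Proof.* Let $Y_p(t)=I_p(t)+\int_0^tD_p\,ds$ and $Y_p^*=\sup_{t<\varsigma}Y_p(t)$. Each $Y_p^*$ is finite by Lemma 2.4(2). For some $K_1\ge1$ independent of $p$, (2.7) gives
$$Y_{2p}(t)\le K_1^{2p}+K_1p^2\int_0^tI_{2p}\,ds+M(t).$$
Applying (2.1) to $z_i^{p/2}$ gives $I_{2p}\le2I_p^{3/2}D_p^{1/2}$. Hence $\int_0^\varsigma I_{2p}\,ds\le2\sqrt T\,(Y_p^*)^2$.

Fix $\lambda\ge K_1^{2^{n_0}}$ and define
$$y_{n_0}=\lambda,\qquad\alpha_n=(1+2K_1\sqrt T\,4^n)\,y_n^2,\qquad y_{n+1}=\lambda2^n\alpha_n.$$
By induction, $y_n\ge K_1^{2^n}$. Lemma 2.4(1) therefore yields
$$\mathbb P\big(Y_{2^n}^*\le y_n,\ Y_{2^{n+1}}^*>y_{n+1}\big)\le\alpha_n/y_{n+1}=2^{-n}/\lambda.$$
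So $Y_{2^n}^*\le y_n$ holds for all $n\ge n_0$ with probability at least $\mathbb P(Y_{2^{n_0}}^*\le\lambda)-1/\lambda$.

Since $\log y_{n+1}\le2\log y_n+C_\lambda n$, the numbers $y_n^{2^{-n}}$ are bounded. On the event just described, the norms $\|z_i(t)\|_{L^{2^n}}$ are thus bounded uniformly in $n$ and $t$, and so is $\|z_i(t)\|_\infty$. Let $\lambda\to\infty$. ∎

## 3. Proof of Theorem A

We drop the index $i$. While $X$ stays in a bounded subset of $\mathcal X$, the quantities $V$ and $\|u\|_\infty$ are bounded, and
$$|\mu(x,u,u')-\mu(x,0,0)|\le C(1+\psi(x))(|u|+|u'|).\tag{3.1}$$
In case (D) this holds with $\psi=0$, because $u'$ is bounded. In case (R), use the local Lipschitz condition where $|u'|\le1$, and (1.2) where $|u'|>1$.

### Nonnegativity

Stop when $X$ leaves a ball. Apply (2.5) with $F(y)=(y^-)^4$, and put $w=(u^-)^2$. Either boundary condition gives $F'(u(0))u'(0)\ge0$. Therefore
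$$\int F'(u)u''\le-3\|w'\|^2,\qquad\int F'(u)u'=-w(0)^2.$$
By (P), $F'(u)\mu(x,0,0)\le0$ and $|g|\le C|u|$. With (3.1) we obtain
$$d\|w\|^2\le\Big[-3\eta\|w'\|^2+Cw(0)^2+C\int(1+\psi)\,w\,(w+|w'|)\Big]dt+dM.$$
By (2.1) and $\psi\in L^2$, the last two terms in the bracket are bounded by a sum of terms $C\|w\|^{2-j}\|w'\|^j$ with $j\in\{0,\frac12,1,\frac32\}$. Young's inequality gives $d\|w\|^2\le C\|w\|^2dt+dM$. By Lemma 2.4(3), $w=0$.

### Strict positivity

**Removing the noise.** Write $\sigma(x,y)=y\hat\sigma(x,y)$, where $\hat\sigma(x,y)=\int_0^1\partial_y\sigma(x,ry)\,dr$. On $\mathbb R_+\times[-R,R]$, the function $\hat\sigma$ is bounded and Lipschitz in $y$. It is also Lipschitz in $x$, because (P) and (H2) give $|\partial_x\sigma(x,y)|\le C|y|$.

For $L\in\mathbb N$, take a smooth compactly supported cutoff $\chi$ equal to $1$ on $[0,L]$. The process $\hat g=\chi\,\hat\sigma(\cdot,u)\,\zeta(x_*+s\,\cdot)$ is locally bounded in $H^1$. Solve
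$$dZ=\eta Z''\,dt+\sum_k\hat g_k\,d\beta_k,\qquad Z(0)=0,$$
with Neumann boundary condition. By Lemma 2.1, $Z$ is continuous in $C_b^1$ and locally square integrable in $H^2$.

Put $w=e^{-Z}u$. On $[0,L]$ we have $g=u\hat g$, so the martingale terms cancel in the pointwise Itô formula for $w$. This gives, almost everywhere,
$$w_t-\eta w''=e^{-Z}\Big(f+2\eta Z'u'-\eta(Z')^2u-\tfrac12|\hat g|^2u\Big).$$
Fix a sample point at which this holds for every $L$ and $u\ge0$. On any interval $[t_0,t_1]\subset(0,\tau)$ the function $u'$ is bounded, so (P) gives $f\ge-C(u+|u'|)$. Since $e^{-Z}u'=w'+Z'w$, there is a finite $K$ with
$$w_t-\eta w''+Kw+K|w'|\ge0\quad\text{a.e. in }(t_0,t_1)\times(0,L).\tag{3.2}$$
Both $w_t$ and $w''$ are square integrable there.

**A barrier.** Fix $t_1\in(0,\tau)$. By continuity there are $t_0\in(0,t_1)$ and $0<r<\bar x$ such that $u(t_0,\cdot)>0$ on $[\bar x-r,\bar x+r]$. Given $x_1\ge r$, take $L>\max(\bar x,x_1)+r$. Let $m$ be affine with $m(t_0)=\bar x$ and $m(t_1)=x_1$. Put
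$$y=x-m(t),\qquad Q=r^2-y^2,\qquad\phi=e^{-\lambda t}(e^{\alpha Q}-1).$$
For $|y|\le r$,
$$e^{\lambda t}(\phi_t-\eta\phi''+K\phi+K|\phi'|)\le(K-\lambda)(e^{\alpha Q}-1)+2\alpha e^{\alpha Q}\big(r|\dot m|+Kr+\eta-2\eta\alpha y^2\big).$$
Choose $\alpha$ so that the last bracket is nonpositive for $|y|\ge r/2$. Then choose $\lambda\ge K$ so large that the right side is also nonpositive for $|y|\le r/2$.

For small $\delta>0$, the function $W=(\delta\phi-w)^+$ vanishes at $t=t_0$. It also vanishes wherever $|y|\ge r$, in particular at $x=0$ and $x=L$. Subtract (3.2) from the inequality for $\delta\phi$ and test with $W$:
$$\tfrac12\tfrac d{dt}\|W\|^2\le-\eta\|W'\|^2+K\|W\|\|W'\|\le C\|W\|^2.$$
Thus $W=0$, that is, $w\ge\delta\phi$.

Since $x_1\ge r$ is arbitrary, $u(t_1,x)>0$ for every $x>0$. Taking $x_1=r$ gives $u(t_1,x)\ge cx$ near $0$, for some $c>0$. Hence $u(t_1,0)>0$ or $u'(t_1,0)>0$. Under either boundary condition this implies $a(t_1)>0$.

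### Necessity

Start at $(0,0,x_0)$, and let $0\le\phi\in C_c^\infty(0,\infty)$. Consider the Itô process $Y=\int u\phi\,dx\ge0$. Stop it at $\tau$ or when $X$ leaves the unit ball around $X(0)$, whichever comes first. Its coefficients are then bounded. By (3.1), as $t\downarrow0$ its drift and diffusion coefficients converge to
$$b_0=\int\mu(x,0,0)\phi(x)\,dx,\qquad\Gamma_0=\int\sigma(x,0)\zeta(x_0+sx)\phi(x)\,dx.$$
Thus $b_0=\lim_{t\downarrow0}\mathbb EY(t)/t\ge0$.

By the Itô isometry, $t^{-1/2}\big(Y(t)-\sum_k\Gamma_{0,k}\beta_k(t)\big)\to0$ in $L^2(\Omega)$. The nonnegative variables $Y(t)/\sqrt t$ therefore converge in law to $N(0,|\Gamma_0|^2)$, which forces $\Gamma_0=0$.

Since $\phi$ is arbitrary, $\mu(\cdot,0,0)\ge0$ a.e., and $\sigma(x,0)\zeta(x_0+sx)=0$ for all $x$ and $x_0$. For each $x$, choose $x_0$ with $\zeta(x_0+sx)\ne0$. This proves (P). ∎

## 4. Proof of Theorem B

By Theorem A, $u_i\ge0$. The Dirichlet condition then gives $a_i\ge0$.

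### 4.1 Proof of part (1)

**Step 1: localization.** Fix $T<\infty$ and $0<R_i<\eta_i/c_i$. Let $\varsigma_0$ be the minimum of $T$, $\tau$, and the first time that $\|u_i\|_\infty\ge R_i$ for some $i$. Before $\varsigma_0$, (P) and (H2) give
$$|\sigma_i(x,u_i)|+|\partial_x\sigma_i(x,u_i)|\le Cu_i,\qquad|\partial_y\sigma_i(x,u_i)|\le C.\tag{4.1}$$
Since $\int u_iu_i'=0$, formula (2.5) and (1.2) yield $d\|u_i\|^2\le C(1+\|u_i\|^2)\,dt+dM$. So $\|u_i\|$ is almost surely bounded on $[0,\varsigma_0)$.

Fix $N$, and let $\varsigma$ be the minimum of $\varsigma_0$ and the first time that $\max_i\|u_i\|\ge N$. We shall prove
$$\sup_{t<\varsigma}\|u_i'(t)\|_\infty<\infty\quad\text{almost surely}.\tag{4.2}$$
Part (1) then follows from (2.3), on letting $N,T\to\infty$ and $R_i\uparrow\eta_i/c_i$ along sequences.

We may assume $\varsigma>0$. From now on we work on $[0,\varsigma)$. Constants $C$ are deterministic and independent of the exponent $p$ introduced below.

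**Step 2: change of unknown.** Choose $\theta_i$ with $c_i/\eta_i<\theta_i<1/R_i$, and set
$$\Phi_i(y)=-\theta_i^{-1}\log(1-\theta_iy),\qquad\tilde u_i=\Phi_i(u_i),\qquad q_i=\tilde u_i'.$$
On $[0,R_i]$ we have $1\le\Phi_i'\le C$ and $\Phi_i''=\theta_i(\Phi_i')^2$. Since $\Phi_i'(0)=1$, it follows that $q_i(t,0)=a_i(t)$. Also $|u_i'|\le|q_i|$ and $\Phi_i'(u_i)u_i''=q_i'-\theta_iq_i^2$.

The pointwise Itô formula gives the following identity in $L^2$:
$$d\tilde u_i=\big(\eta_iq_i'-\eta_i\theta_iq_i^2+s_iVq_i+\tilde\mu_i\big)dt+\sum_k\tilde g_{i,k}\,d\beta_k.\tag{4.3}$$
Here $\tilde\mu_i=\Phi_i'(u_i)\mu_i+\frac12\Phi_i''(u_i)|g_i|^2$ and $\tilde g_i=\Phi_i'(u_i)g_i$. Both $\tilde u_i$ and $\tilde g_i$ vanish at $x=0$. By (1.2), (2.4) and (4.1),
$$|\tilde\mu_i|+|\tilde g_i'|\le C(\phi_i+|q_i|),\qquad\phi_i:=\psi+u_i,\qquad\|\phi_i\|+\|\phi_i\|_\infty\le C.\tag{4.4}$$

**Step 3: matched functionals.** With $h$ from (1.3), put
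$$h_1(r)=r\,h(r),\qquad h_2(r)=r\,h^{-1}(r).$$
For some $\nu$ we have $1\le rh_i'(r)/h_i(r)\le\nu$. In particular, $h_i(r)\le Cr$ on bounded intervals. For $p\ge4$ define the even functions
$$G_i(r)=h_i(|r|)^p,\qquad F_i(r)=p\,|r|\int_0^{|r|}\frac{G_i(y)}{y^2}\,dy.$$
Since $h_2(h(a))=h_1(a)$, for $a,b\ge0$ we have
$$G_1(a)\ge G_2(b)\iff b\le h(a).\tag{4.5}$$
From $pG_i\le rG_i'\le\nu pG_i$ we obtain
$$(y/r)^{\nu p}\le G_i(y)/G_i(r)\le(y/r)^p,\qquad0<y\le r.\tag{4.6}$$
Consequently $F_i\in C^2(\mathbb R)$, $F_i(0)=F_i'(0)=0$, and
$$F_i''(r)=\frac{pG_i'(r)}r,\qquad0\le F_i''(r)\le\nu p^2\frac{G_i(r)}{r^2},\qquad\frac{G_i}\nu\le F_i\le2G_i.\tag{4.7}$$
The upper bound in (4.6) also gives
$$\int_0^arG_i'(r)\,dr=aG_i(a)-\int_0^aG_i(r)\,dr\ge\frac p{p+1}\,aG_i(a).\tag{4.8}$$
The constant in (4.8) does not depend on $\nu$.

Set
$$z_i=h_i(|q_i|),\qquad w_i=z_i^{p/2}=G_i(q_i)^{1/2},\qquad E_p=\sum_i\int F_i(q_i)\,dx.$$
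In the notation of Lemma 2.5, $I_p/\nu\le E_p\le2I_p$. Also $E_p(0)\le C^p$, because $q_i(0,\cdot)\in L^2\cap L^\infty$. Applying (2.6) to (4.3) gives
$$dE_p=\Big[\mathcal B+\sum_i\int F_i''(q_i)\Big(-\eta_i(q_i')^2-q_i'\tilde\mu_i+\tfrac12|\tilde g_i'|^2\Big)dx\Big]dt+dM,\tag{4.9}$$
where
$$\mathcal B=-\sum_i\int F_i''(q_i)\,(s_iVq_i-\eta_i\theta_iq_i^2)\,q_i'\,dx.$$

**Step 4: the boundary term.** The integrand in $\mathcal B$ is an exact derivative. For a.e. $t$ we have $q_i\in H^1$, with value $a_i$ at $0$ and limit $0$ at infinity. By (4.7),
$$\mathcal B=pV\big(G_1(a_1)-G_2(a_2)\big)-p\sum_i\eta_i\theta_i\int_0^{a_i}rG_i'(r)\,dr.$$

If $a_2\le h(a_1)$, then (4.5) places $G_1(a_1)-G_2(a_2)$ in $[0,G_1(a_1)]$, and (1.3) gives $V\le c_1a_1+C_0$. Otherwise the difference lies in $[-G_2(a_2),0]$, and $V\ge-c_2a_2-C_0$. In both cases,
$$V\big(G_1(a_1)-G_2(a_2)\big)\le\sum_i(c_ia_i+C_0)\,G_i(a_i).$$
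Because $\eta_i\theta_i>c_i$, we can choose $n_0\ge2$ such that $\eta_i\theta_i\,p/(p+1)\ge c_i$ for $p\ge2^{n_0}$. For such $p$, (4.8) and (2.1) give
$$\mathcal B\le C_0\,p\sum_iw_i(0)^2\le\sum_i\frac{\eta_i}\nu\|w_i'\|^2+Cp^2I_p.\tag{4.10}$$

**Step 5: the interior terms.** By (4.4) and Young's inequality, the $i$th integrand in (4.9) is at most
$$-\tfrac12\eta_iF_i''(q_i)(q_i')^2+CF_i''(q_i)(q_i^2+\phi_i^2).$$
For the first term, the chain rule and (4.7) give
$$(w_i')^2=\frac{G_i'(q_i)^2}{4G_i(q_i)}\,(q_i')^2\le\frac\nu4F_i''(q_i)(q_i')^2,$$
where the quotient is read as zero at $q_i=0$. For the second term, $G_i(r)/r^2$ is nondecreasing on $(0,\infty)$, so
$$F_i''(q_i)(q_i^2+\phi_i^2)\le\nu p^2\big(2G_i(q_i)+G_i(\phi_i)\big).$$
Finally, (4.4) gives $\int G_i(\phi_i)\,dx\le C^p$.

Combining these estimates with (4.9) and (4.10), and enlarging $C$, we find
$$dE_p+\sum_i\frac{\eta_i}\nu\|w_i'\|^2\,dt\le(Cp^2I_p+C^p)\,dt+dM\qquad(p\ge2^{n_0}).$$
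By Lemma 2.5, $h_i(|q_i|)$ is almost surely bounded on $[0,\varsigma)\times\mathbb R_+$. Since $h_i(r)\to\infty$ as $r\to\infty$ and $|u_i'|\le|q_i|$, this proves (4.2). ∎

### 4.2 Proof of part (2)

Apply (2.5) with $F(y)=|y|^p$, $p\ge4$. Since $u_i$ vanishes at $0$ and at infinity,
$$\int u_i^{p-1}u_i'=\int u_i^{p-1}\chi_i(u_i)u_i'=0.$$
So $V$ drops out, and by (1.4) the drift of $\int u_i^p$ is at most
$$-\eta_ip(p-1)\int u_i^{p-2}(u_i')^2+Kp\int u_i^{p-1}(\psi+u_i+|u_i'|)+Cp^2\int u_i^p.$$
Use $u_i^{p-1}\psi\le u_i^p+\psi^p$ and
$$Kp\,u_i^{p-1}|u_i'|\le\tfrac12\eta_ip(p-1)u_i^{p-2}(u_i')^2+Cu_i^p.$$
With $C$ independent of $p$, this gives
$$d\int u_i^p+\eta_i\|(u_i^{p/2})'\|^2dt\le\Big(Cp^2\int u_i^p+C^p\Big)dt+dM.$$
Lemma 2.5, with $z_i=u_i$ and $E_p=I_p$, shows that $\sup_{t<\tau\wedge T}\|u_i\|_\infty<\infty$ almost surely, for every $T$.

On the other hand, part (1) applies with $c_1=c_2=1/n$ for every $n$. It gives $\max_i\sup_{t<\tau}\|u_i\|_\infty=\infty$ almost surely on $\{\tau<\infty\}$. Hence $\tau=\infty$ almost surely. ∎

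### 4.3 Proof of Proposition 1.1

For (1), take $h(a)=a$. For (2), take the given $h$.

For (3), note that bounded changes of $\varrho$ do not affect dissipativity. Replace $\varrho$ by $\int_0^1\!\int_0^1\varrho(a+r,b+r')\,dr\,dr'$ and subtract its value at the origin. We may thus assume that $\varrho$ is $C^1$, $\varrho(0,0)=0$, and $-L\le\partial_a\varrho\le0\le\partial_b\varrho\le L$.

Given $c>0$, the zero set of $\varrho(a,b)+c(b-a)$ is the graph of a $C^1$ function $h$ with
$$h(0)=0,\qquad\frac c{L+c}\le h'\le\frac{L+c}c.$$
This curve is regular. Below it, $\varrho\le c(a-b)\le ca$. Above it, $\varrho\ge c(a-b)\ge-cb$.

For (4), given $c>0$, put $m_i(r)=\rho_i^+r^{\gamma_i}+cr/2$ and $h=m_2^{-1}\circ m_1$. These curves are regular. If $b\le h(a)$, then $\rho_2b^{\gamma_2}\le m_2(b)\le m_1(a)$. Therefore
$$\varrho(a,b)\le ca/2+\rho_1^-a^{\gamma_1}+C\le ca+C_0,$$
since $\rho_1^->0$ only when $\gamma_1<1$. The other inequality in (1.3) is symmetric. ∎

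## 5. Proof of Theorem C

By (2.5) and (1.6), $d\|u_i\|^2\le2K_1\|u_i\|^2dt+dM$, where $K_1$ does not depend on the data. In particular $u_2\equiv0$, so $V\ge ca_1-C_0$. Write $u=u_1$, $a=a_1\ge0$ and $\eta=\eta_1$.

Fix $\delta\in(0,1)$. By Lemma 2.4(1), with probability at least $1-\delta$,
$$\|u(t)\|\le\delta^{-1/2}e^{K_1t}\lambda\|\varphi\|\qquad\text{for all }t<\tau.\tag{5.1}$$

For $\theta>0$, let $J(t)=\int u(t,x)\,\theta e^{-\theta x}dx$. Then $0\le J\le\sqrt\theta\,\|u\|$. Integration by parts gives
$$dJ=\Big[\eta\theta^2J+\theta(VJ-\eta a)+\int\mu_1\,\theta e^{-\theta x}dx\Big]dt+dM.\tag{5.2}$$
Since $u\ge0$, (1.6) shows that the last integral is at least $-KJ$. It also gives $d\langle M\rangle\le K_2J^2dt$, with $K_2$ independent of $\theta$ and $\lambda$.

As long as $J\ge\eta/c$, we have $VJ-\eta a\ge-C_0J$. Put
$$\Lambda=\eta\theta^2-C_0\theta-K-K_2.$$
Itô's formula gives $d(e^{\Lambda t}/J)\le dM$ until $J$ first reaches $\eta/c$. Suppose that
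$$\Lambda\ge0,\qquad\delta J(0)>\eta/c.\tag{5.3}$$
By Lemma 2.4(1), with probability at least $1-\delta$ we have $J(t)\ge\delta e^{\Lambda t}J(0)$ up to that time. On this event (5.3) prevents $J$ from reaching $\eta/c$, so the bound holds for all $t<\tau$.

If this bound and (5.1) both hold and $\tau>T$, then
$$\delta e^{\Lambda T}\int\varphi\,\theta e^{-\theta x}dx\le\sqrt{\theta/\delta}\;e^{K_1T}\|\varphi\|.\tag{5.4}$$
This inequality does not involve $\lambda$. For some $c',L>0$ we have $\int\varphi e^{-\theta x}dx\ge c'e^{-L\theta}$, while $\Lambda$ grows quadratically in $\theta$. So we can fix $\theta$ such that $\Lambda\ge0$ and (5.4) fails. For all large $\lambda$, (5.3) holds, and therefore $\mathbb P(\tau>T)\le2\delta$. This proves part (1).

In part (2), sufficiency follows from Theorem B and Proposition 1.1. If $\rho_1<0$ and $\gamma_1\ge1$, then $\varrho(a,0)\ge|\rho_1|a-C_0$, and part (1) gives explosion. The case $\rho_2<0$, $\gamma_2\ge1$ reduces to this one by the reflection $(u_1,u_2,x_*)\mapsto(u_2,u_1,-x_*)$, which replaces $\varrho(a,b)$ by $-\varrho(b,a)$. ∎

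**Remark 5.1 (the threshold in Theorem B is optimal).** Take $\mu_i=\sigma_i=0$ and $\varrho(a,b)=ca$. This law satisfies $S(c,c_2)$ for every $c_2>0$. Let $u_2(0)=0$.

If $J(0)>\eta_1/c$, then (5.2) gives $J(t)\ge e^{\eta_1\theta^2t}J(0)$ for $t<\tau$. But the $L^p$ norms of $u_1$ are nonincreasing, so $J(t)\le\|u_1(t)\|_\infty\le\|u_1(0)\|_\infty$. Thus $\tau<\infty$. Such data exist with $\|u_1(0)\|_\infty$ arbitrarily close to $\eta_1/c$, the familiar critical value in the supercooled Stefan problem.

## 6. Consequences in the setting of Keller-Ressel and Müller

Assume the Dirichlet hypotheses of [KM20, Theorem 1.2]. By [KM16], there is a maximal solution that is continuous in $\mathcal X_2=\mathcal H_1^2\times\mathcal H_2^2\times\mathbb R$. If its lifetime $\tau_2$ is finite, its $\mathcal X_2$ norm is unbounded on $[0,\tau_2)$.

**Proposition 6.1.** *Almost surely $\tau_2=\tau$. Thus Theorems A–C apply to the solutions and the explosion time of [KM20].*

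*Proof.* By uniqueness, $\tau_2\le\tau$ and the two solutions agree before $\tau_2$. On compact subintervals of $[0,\tau)$, the norms $\|u_i\|_{C_b^1}$ are bounded. The chain rule and the derivative bounds on $\mu_i,\sigma_i,\zeta$ assumed in [KM20] then give
$$\|f_i\|_{H^1}+\|g_i\|_{H^2}\le C(1+\|u_i\|_{H^2}),$$
with a finite random constant $C$.

Since $u_i\in L^2_{\rm loc}([0,\tau);\mathcal H_i^2)$, the process $g_i$ is locally square integrable in $\ell^2(\mathcal H_i^2)$. The semigroup is contractive on $\mathcal H_i^2$, so the stochastic convolution is continuous in that space on $[0,\tau)$; see [DZ].

Also $H^1\subset H^{1/4}=\mathcal H_i^{1/4}$. On $\{\tau_2<\tau\}$, the mild formula therefore gives
$$\|u_i(t)\|_{H^2}\le C+C\int_0^t(t-s)^{-7/8}\|u_i(s)\|_{H^2}\,ds,\qquad t<\tau_2.$$
The singular Gronwall lemma [He, §7.1] bounds $\|u_i\|_{H^2}$ on $[0,\tau_2)$, a contradiction. ∎

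Let $Z_{m,n}$ be the Wong–Zakai approximation of [KM20] on $[0,T]$, with $m$ time steps and $n$ noise modes.

**Corollary 6.2.** *If the hypotheses of Theorem B(2) also hold, then for every $\delta>0$,*
$$\lim_{n\to\infty}\limsup_{m\to\infty}\mathbb P\Big(Z_{m,n}\text{ explodes in }[0,T]\ \text{ or }\ \sup_{t\le T}\|Z_{m,n}(t)-X(t)\|_{\mathcal X_2}>\delta\Big)=0.$$

*Proof.* Let $\tau^{(r)}$ and $\tau_{m,n}^{(r)}$ be the exit times of $X$ and $Z_{m,n}$ from the ball of radius $r$ in $\mathcal X_2$. It is proved in [KM20, §5.2] that, for every $r$,
$$\lim_n\lim_m\mathbb E\sup_{t\le T}\big\|X(t\wedge\tau^{(r)})-Z_{m,n}(t\wedge\tau_{m,n}^{(r+1)}\wedge\tau^{(r)})\big\|_{\mathcal X_2}^4=0.$$
We may assume $\delta<1$. Suppose that $\sup_{t\le T}\|X\|_{\mathcal X_2}<r$ and that the stopped difference is at most $\delta$. Then the stopped approximation never reaches norm $r+1$, so neither process is stopped in $[0,T]$.

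The upper limit of the probability in the statement is therefore at most $\mathbb P(\sup_{t\le T}\|X\|_{\mathcal X_2}\ge r)$. By Theorem B and Proposition 6.1, this tends to zero as $r\to\infty$. ∎
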